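\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ql}{\overline{\mb{Q}}_{\ell}}
\newcommand{\Fpbar}{\overline{\mb{F}}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Rank two local systems with small trace field}
\author{Claude}
\date{Autonomous unpublished manuscript}

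\begin{abstract}
We show that, in all positive characteristics $p\neq\ell$ taken together, only finitely many curves of Euler characteristic $-2$ carry a rank two $\ell$-adic local system, with infinite monodromy and unipotent at the punctures, coming from an abelian scheme of bounded dimension, apart from the reductions of finitely many arithmetic curves. Lam proved finiteness for one prime and one quaternionic Shimura variety at a time, assuming the prime inert. For curves of arbitrary type $(g,n)$ we bound the dimension of the corresponding locus by $2g-4+n$, which is optimal. We then count local systems with small trace field on any curve over $\mb{F}_q$ with $3g-3+n>0$, with no hypothesis on their origin. For example, almost all cusp forms on a four punctured line have Hecke field of degree $\gg\log q/\log\log q$, and of degree at least $q^{1/5-\epsilon}$ under the generalized Riemann hypothesis.
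\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X_0/\mb{F}_q$ be a smooth geometrically connected curve of type $(g,n)$, that is, of genus $g$ with $n$ geometric punctures. Write $\mathscr{L}(X_0)$ for the set of geometrically irreducible rank two $\Ql$-local systems on $X_0$ with determinant $\Ql(-1)$ and unipotent local monodromy. The Frobenius traces of such a local system generate a number field, its \emph{trace field}. By analogy with Maeda's conjecture, these fields should be large. For $\mb{P}^1-\{0,1,t,\infty\}$, computations of Kontsevich \cite{kon} suggest that their degree is usually about $q/4$.

In this direction, Lam \cite[Theorem 1.6]{lam} fixed a prime $p$ and a quaternionic Shimura variety with good reduction at $p$, over a totally real field in which $p$ is inert. He proved that only finitely many curves of type $(2,0)$ or $(0,4)$ over $\Fpbar$ carry a non-trivial local system pulled back from it, unipotent at the punctures. Our first result removes the conditions at $p$, and allows the field and the prime to vary. We fix $\ell$ throughout, and $p$ denotes a prime different from $\ell$.

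\begin{defn}
Let $X/\Fpbar$ be a curve of type $(g,n)$. Let $\mb{L}$ be an irreducible rank two local system on $X$ with infinite monodromy and unipotent local monodromy. We call $\mb{L}$ \emph{$N$-abelian} if it is a summand of $R^1f_*\Ql$ for an abelian scheme $f\colon A\to X$ of relative dimension at most $N$.

We say that $(X,\mb{L})$ \emph{lifts} if $X$, together with some abelian scheme having $\mb{L}$ as such a summand, lifts to the Witt vectors. It is \emph{of Shimura type} if moreover the lifted curve becomes over $\mb{C}$ the quotient of the upper half plane by an arithmetic Fuchsian group.
\end{defn}

By Takeuchi \cite{tak83}, there are only finitely many such complex curves of each type. The local systems in Lam's theorem which have infinite monodromy are $N$-abelian with $N$ depending only on the Shimura variety. Indeed they come from an abelian scheme on a finite \'etale cover of it, to which one applies Weil restriction.

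\begin{thm}\label{thm:finite}
Fix $N$. Consider all triples $(p,X,\mb{L})$, where $X/\Fpbar$ has type $(2,0)$, $(1,2)$ or $(0,4)$ and $\mb{L}$ is $N$-abelian. Up to isomorphism, all but finitely many of these triples are of Shimura type.
\end{thm}

In types $(1,2)$ and $(0,4)$, a theorem of Drinfeld shows that a member of $\mathscr{L}(X_0)$ with trace field of degree $D$ is $D$-abelian. For these types Theorem~\ref{thm:finite} is therefore an unconditional statement about trace fields. In Kontsevich's setting it reads as follows.

\begin{cor}\label{cor:beauville}
Fix $D$. Consider all triples $(p,t,\mb{L})$, where $\mb{L}$ is a local system on $\mb{P}^1_{\Fpbar}-\{0,1,t,\infty\}$ which descends, over some finite field, to a member of $\mathscr{L}(X_0)$ with trace field of degree at most $D$. All but finitely many of them come from Beauville's six semistable elliptic surfaces with four singular fibers \cite{bea}.
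\end{cor}

For other types one cannot expect finiteness, and we determine what replaces it.

\begin{thm}\label{thm:locus}
Fix $N$ and $(g,n)$ with $2g-2+n>0$.
\begin{enumerate}
\item For every $p$, the curves over $\Fpbar$ carrying an $N$-abelian local system lie in a closed substack of $\mc{M}_{g,n}$ of dimension at most $2g-4+n$. This dimension is attained if $2g-4+n\geq0$, $N\geq4$ and $p$ is large.
\item Each curve carries finitely many $N$-abelian local systems.
\item If $p\geq p_0(g,n,N)$, then every $N$-abelian pair $(X,\mb{L})$ lifts.
\end{enumerate}
\end{thm}

These results keep the degree fixed. Our last theorem lets it grow with $q$. It does not use abelian schemes, and so it applies equally to proper curves.

\begin{thm}\label{thm:count}
Suppose $d=6g-6+2n$ is positive. Let $X_0/\mb{F}_q$ be any curve of type $(g,n)$, and let $\nu(D)$ be the number of members of $\mathscr{L}(X_0)$ with trace field of degree at most $D$.
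\begin{enumerate}
\item We have $\nu(D)\leq(CD\log q)^{3dD}$, where $C$ depends only on $(g,n)$.
\item Assume the Riemann hypothesis for Dedekind zeta functions (GRH). Then $\nu(D)\ll_{g,n,\epsilon}D\,(D\log q)^{2d+\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:most}
Let $X_0=\mb{P}^1-\{0,1,t,\infty\}$ over $\mb{F}_q$. As $q\to\infty$, uniformly in $t$, a proportion $1-o(1)$ of the members of $\mathscr{L}(X_0)$ have trace field of degree at least $\log q/(13\log\log q)$. Under GRH the same holds with the lower bound $q^{1/5-\epsilon}$.
\end{cor}

\begin{rmk}
We fall short of the expected picture in two ways. For proper curves, Theorems~\ref{thm:finite} and~\ref{thm:locus} assume that $\mb{L}$ comes from an abelian scheme. This is conjectured to be automatic, and we do not prove it. Also, we do not reach degrees linear in $q$. Corollary~\ref{cor:beauville} concerns every local system but gives no rate, while Corollary~\ref{cor:most} gives a rate for almost all of them.
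\end{rmk}

Let us outline the proofs. For Theorem~\ref{thm:locus} we replace the geometry of Shimura varieties by a study of lattices in rank two isocrystals. Taking lattices with semistable reduction, as in Langton \cite{langton}, gives an isogenous abelian scheme whose Hodge bundle has degree bounded independently of $p$. The alternation of Frobenius pullback and semistable reduction is modelled on the Higgs--de Rham flow \cite{lsz}. All our abelian schemes then lie in one family of finite type over $\mb{Z}[1/\ell]$. This yields lifts for large $p$, an idea we take from Snowden and Tsimerman \cite{st}. The dimension bound is an isomonodromy computation as in \cite{ll,lam}. We perform it on a semistable lattice chosen at the generic point of the family, which lets us first remove any inseparability of the base over $\mc{M}_{g,n}$.

For Theorem~\ref{thm:count} we use that the tame geometric fundamental group has a bounded number of generators, however large $q$ is. There are thus few representations over a small finite field. On the other hand, a local system is determined by its reduction modulo any prime not dividing an explicit algebraic integer, essentially its adjoint $L$-value. This is the analogue of Hida's description of congruence primes \cite{hida}. So each Galois orbit uses up representations over small fields, and there cannot be many orbits. Counting Galois orbits by primes of degree one under GRH goes back to Weinberger \cite{wei}; see also \cite{bv}.

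\begin{notation*}
We write $X=\bar X-Z$ and $\chi=2g-2+n>0$. The letter $k$ denotes an algebraically closed field of characteristic $p$, $W$ its Witt vectors, and $\sigma$ the absolute Frobenius. For an abelian scheme $A/X$ with semistable reduction, $\omega_A$ is the Hodge bundle of its N\'eron model on $\bar X$.
\end{notation*}

\section{Maeda's conjecture}

\subsection{Previous works}
For classical modular forms of fixed weight and growing level, the general lower bounds for the largest degree of a Hecke field are doubly logarithmic in the level \cite{ls,bpr}.

Over function fields, Krishnamoorthy, Yang and Zuo \cite[Lemma 2.7]{kyz} bounded the Hodge bundle of Drinfeld's abelian schemes, up to isogeny, when $p$ splits completely in the trace field. Lam \cite{lam2} gave a bound depending on $p$ when $p$ is unramified. He deduced the finiteness of the set of such trace fields of bounded degree, for fixed $p$, and across all $p$ in the completely split case. Bakker, Shankar and Tsimerman \cite{bst} proved that abelian schemes of given dimension on a given curve form a bounded family up to $p$-power isogeny.

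\subsection{The Langlands correspondence}
We use the following two theorems. The first is due to Drinfeld; see \cite[Th\'eor\`eme VII.6]{laf}, and \cite[Th\'eor\`eme 9.8]{del73} for the local monodromy.

\begin{thm}\label{thm:companions}
Let $\mb{L}\in\mathscr{L}(X_0)$. Then $\mb{L}$ is pure of weight one, its trace field $F$ is totally real, and its Frobenius traces lie in $\mc{O}_F$. For every $\ell'\neq p$ and every embedding $F\to\overline{\mb{Q}}_{\ell'}$, there is a rank two $\overline{\mb{Q}}_{\ell'}$-local system with the corresponding Frobenius polynomials. It is geometrically irreducible and has unipotent local monodromy.
\end{thm}

\begin{thm}[{Drinfeld, see \cite[Theorem 2.2]{kyz}}]\label{thm:drinfeld}
If $\mb{L}\in\mathscr{L}(X_0)$ has non-trivial monodromy at some puncture, then it is a summand of $R^1f_*\Ql$ for an abelian scheme over $X_0$ of relative dimension $[F:\mb{Q}]$.
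\end{thm}

For $g\leq1$ the hypothesis always holds, since $\pi_1(\bar X)$ is abelian.

\section{Lattices in Dieudonn\'e crystals}

\subsection{Semistable lattices}
Let $\Lambda$ be a complete discrete valuation ring of mixed characteristic with uniformizer $\pi$, and let $\mf{X}/\Lambda$ be a smooth proper pointed curve with special fiber $(\bar X,Z)$. Let $\mc{E}$ be a vector bundle on the generic fiber, with a logarithmic connection whose residues are nilpotent. Every horizontal subbundle of $\mc{E}$ has degree zero.

A \emph{lattice} is an extension of $\mc{E}$ to a vector bundle $M$ on $\mf{X}$ which is stable under the connection. Lattices will exist for all the $\mc{E}$ that we meet. Inclusions of lattices can be checked at the generic point of $\bar X$. We put $\bar M=M/\pi M$, a bundle of degree zero.

\begin{defn}
A lattice $M$ is \emph{semistable} if $\bar M$ has no horizontal subbundle of positive degree, and \emph{neutral} if $\bar M$ has no subbundle of positive degree at all. It is \emph{active} if it has rank two and is semistable but not neutral.
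\end{defn}

\begin{lem}\label{lem:lattices}
Suppose $\mc{E}$ has rank two.
\begin{enumerate}
\item There is a semistable lattice.
\item Let $M\subsetneq M'$ be lattices with $M\not\subset\pi M'$. The kernel $P$ and the saturated image $Q$ of $\bar M\to\bar M'$ are horizontal line subbundles, and $\deg P+\deg Q\geq0$.
\item Let $M$ be active, and let $L\subset\bar M$ be a line subbundle of degree $c>0$. Then $L$ is not horizontal, $c\leq\chi/2$, and all other line subbundles have negative degree. Every semistable lattice has the form $\pi^aM$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Langton's argument. If $\bar M_j$ has a horizontal line subbundle $P_j$ of positive degree, let $M_{j+1}\subset M_j$ be its preimage. Then $\bar M_{j+1}$ is an extension of $P_j$ by $\bar M_j/P_j$, so $P_{j+1}$ injects into $P_j$. If the process never stops, we may renumber so that all these injections are isomorphisms. The sheaves $M_j/\pi^jM_0$ are then horizontal line subbundles of $M_0/\pi^jM_0$ lifting $P_0$. Their limit gives a horizontal subbundle of $\mc{E}$ of positive degree, which is impossible.

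In (2), the map has rank one and $\bar M/P$ injects into $Q$.

In (3), $L$ is not horizontal because $M$ is semistable. So the connection induces a non-zero map
\begin{equation}\label{eqn:theta}
\theta\colon T_{\bar X}(-Z)\to\mc{H}om(L,\bar M/L),
\end{equation}
whence $-\chi\leq-2c$. Any other line subbundle injects into $\bar M/L$. Finally, a lattice not of the form $\pi^aM$ can be scaled to be an $M'$ as in (2). Then $\deg P<0$, so $\deg Q>0$ and $M'$ is not semistable.
\end{proof}

\subsection{Dieudonn\'e crystals}\label{sec:dieudonne}
Let $A$ be an abelian scheme on a family of pointed curves over a smooth $k$-variety, extending to a semi-abelian scheme across the punctures. Its contravariant Dieudonn\'e crystal extends to a locally free logarithmic crystal $\mb{D}(A)$ with nilpotent residues, with maps $\mathsf{F}\colon\sigma^*\mb{D}(A)\to\mb{D}(A)$ and $\mathsf{V}$ whose composites are $p$. This extension is functorial and compatible with base change; see \cite[\S\S4--5]{kt} and \cite[\S1]{mp}.

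Now let $X$ be a single curve over $k$. The reduction of $\mb{D}(A)$ modulo $p$ is an extension of $\omega_{A^\vee}^{\vee}$ by $\omega_A$, so $\deg\omega_{A^\vee}=\deg\omega_A$. The map $\mathsf{V}$ identifies the cokernel of $\mathsf{F}$ with $\sigma^*\omega_A$.

We evaluate crystals on a lift $\mf{X}/W$. A lattice $M$ in a summand of $\mb{D}(A)[1/p]$ is again a crystal, and we set $\Phi M=\mathsf{F}(\sigma^*M)$. Its reduction is $\sigma^*\bar M$ with the canonical connection. By Cartier descent,
\begin{equation}\label{eqn:cartier}
M\text{ neutral}\ \Longrightarrow\ \Phi M\text{ semistable}.
\end{equation}
We call $M$ a \emph{Dieudonn\'e lattice} if $pM\subset\Phi M\subset M$. We extend the degree additively to coherent sheaves on $\mf{X}$ killed by a power of $p$.

\begin{lem}\label{lem:isogeny}
For every Dieudonn\'e lattice $M$ in $\mb{D}(A)[1/p]$, there is $B$ isogenous to $A$ with $p\deg\omega_B=\deg(M/\Phi M)$.
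\end{lem}

\begin{proof}
Scale so that $M\subset\mb{D}(A)$. On $X$, Dieudonn\'e crystals are equivalent to $p$-divisible groups \cite{dj}, so the inclusion comes from an isogeny with source $A[p^\infty]$. Let $B$ be the quotient of $A$ by its kernel. The lattices $\mb{D}(B)$ and $M$ agree over $X$, and so they are equal.
\end{proof}

The next construction is adapted from Katz \cite[\S2.6]{katz}.

\begin{lem}\label{lem:neutral}
Let $M$ be a lattice in a direct summand of the $\mathsf{F}$-isocrystal $\mb{D}(A)[1/p]$. If $\Phi^rM$ is neutral for all $r\geq0$, then this summand has a Dieudonn\'e lattice $M''$ with $\deg(M''/\Phi M'')=0$.
\end{lem}

\begin{proof}
The iterated extensions of semistable degree zero bundles on $\bar X$ form a category $\mathscr{S}$ of coherent sheaves on $\mf{X}$ which is closed under kernels and cokernels. Let $M_1$ be a neutral lattice and $M_2\subset M_1$ a horizontal subsheaf containing $p^aM_1$. Then $M_2$ is a neutral lattice if and only if $M_1/M_2\in\mathscr{S}$. Indeed, $M_1/M_2$ is the cokernel of $M_2/p^a\to M_1/p^a$, and the converse follows from the snake lemma for multiplication by $p$. Hence finite sums and intersections of neutral lattices are neutral. By flatness, $\Phi$ commutes with both operations.

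Put
\[
M'=\sum_{r\geq0}\Phi^rM,\qquad M''=\bigcap_{r\geq0}p^{-r}\Phi^rM'.
\]
The summand has some Dieudonn\'e lattice, and $M$ is commensurable with it. So the partial sums and intersections stay between two fixed lattices, and they stabilize. We have $\Phi M'\subset M'$, hence $\Phi M''\subset M''$, and clearly $M''\subset p^{-1}\Phi M''$. Both $M''$ and $\Phi M''$ are neutral, so their quotient lies in $\mathscr{S}$.
\end{proof}

\subsection{Bounding the Hodge bundle}
We say that $A/X$ is \emph{of $\GL_2$-type} if it is isogenous to a product of abelian schemes $A_j$ such that $\End(A_j)\otimes\mb{Q}$ contains a number field of degree $\dim A_j$.

\begin{prop}\label{prop:degree}
A semistable abelian scheme $A/X$ of $\GL_2$-type is isogenous to some $B$ with $\deg\omega_B\leq\frac{\chi}{2}\dim A$.
\end{prop}

\begin{proof}
We may assume that a field $E$ of degree $\dim A$ acts on $A$ up to isogeny. Fix a prime $\mf{p}\mid p$ of $E$, with ramification index $e$, residue degree $f$ and uniformizer $\pi$. By Lemma~\ref{lem:isogeny}, it suffices to find a Dieudonn\'e lattice $M$ in the $\mf{p}$-part of $\mb{D}(A)[1/p]$ with $\deg(M/\Phi M)\leq pef\chi/2$.

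Write $\mc{O}_{E_{\mf{p}}}\otimes_{\mb{Z}_p}W=\prod_{i\in\mb{Z}/f}\Lambda_i$. The $\mf{p}$-part is $\bigoplus\mc{E}_i$, where $\mc{E}_i$ has rank two over $\Lambda_i[1/p]$, and $\Phi$ takes $\Lambda_i$-lattices in $\mc{E}_i$ to $\Lambda_{i+1}$-lattices in $\mc{E}_{i+1}$.

Suppose first that no $\mc{E}_i$ has an active lattice. Choose a semistable lattice in each. By \eqref{eqn:cartier} all their images under powers of $\Phi$ are neutral, hence also neutral as $W$-lattices. Lemma~\ref{lem:neutral} then applies.

So let $M_0\subset\mc{E}_0$ be active. We define semistable lattices $M_1,\dots,M_f$ in turn. If $M_i$ is neutral, put $M_{i+1}=\Phi M_i$. If $M_i$ is active, let $M_{i+1}$ be a semistable lattice, scaled so that $\Phi M_i\subset M_{i+1}$ and $\Phi M_i\not\subset\pi M_{i+1}$. By Lemma~\ref{lem:lattices}(3), $M_f=\pi^aM_0$ for some $a$, and we continue the sequence by $M_{i+f}=\pi^aM_i$. Let $m_i$ be the length of the cyclic module $M_{i+1}/\Phi M_i$ at the generic point of $\bar X$.

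\emph{Step 1: we have $\deg(M_{i+1}/\Phi M_i)\leq pm_i\chi/2$ and $m_i\leq e$.} We may assume $M_i$ is active, with positive line subbundle $L$ of degree $c$. Then $\sigma^*L$ is horizontal of degree $pc$, so $m_i>0$. All other line subbundles of $\sigma^*\bar M_i$ have negative degree. Apply Lemma~\ref{lem:lattices}(2) to $\Phi M_i\subset M_{i+1}$. Since $M_{i+1}$ is semistable, we get
\begin{equation}\label{eqn:PQ}
\deg Q\leq0,\qquad P=\sigma^*L.
\end{equation}
The filtration of $M_{i+1}$ by the sheaves $M_{i+1}\cap\pi^{-j}\Phi M_i$, $j\geq 0$, has $m_i$ non-zero graded pieces. Each is a rank one subsheaf of $\sigma^*\bar M_i$, so has degree at most $pc\leq p\chi/2$. This gives the first inequality.

For the second, let $R_0$ be the completed local ring of $\mf{X}/W$ at the generic point of $\bar X$. Choose a coordinate $t$ and the Frobenius lift $\varphi(t)=t^p$. Put $R=R_0\otimes_W\Lambda_{i+1}=\bigoplus_{0\leq j<e}R_0\pi^j$. Choose a local basis $v_1,v_2$ of $M_i$ with $v_1$ spanning $L$ modulo $\pi$, and let $(b_{rs})\,dt$ be the connection matrix. Then $b_{21}$ is a unit. In the pulled back basis, which we again call $v_1,v_2$, the connection matrix of $\Phi M_i$ is $pt^{p-1}(\varphi(b_{rs}))\,dt$.

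By \eqref{eqn:PQ}, the lattice $\pi^{m_i}M_{i+1}$ is spanned by $\pi^{m_i}v_2$ and a vector $v_1+yv_2$ with $y\in\pi R$. It is stable under the connection. If $m_i>e$, this forces
\[
\frac{dy}{dt}+pt^{p-1}\varphi(b_{21})\equiv0\pmod{p\pi R}.
\]
The coefficient of $\pi^0$ in $y$ has the form $pz$ with $z\in R_0$, and in an element of $p\pi R$ it is divisible by $p^2$. Hence $d\bar z/dt=-t^{p-1}\bar b_{21}^{\,p}$ in $k(X)$. Applying $(d/dt)^{p-1}$ gives $0=\bar b_{21}^{\,p}$, a contradiction.

\emph{Step 2: we have $\Phi^rM_0\not\subset\pi M_r$ for all $r\geq1$.} We show by induction that the image of $\Phi^rM_0$ in $\bar M_r$ saturates to a line subbundle of degree at most zero. For $r=1$ this is \eqref{eqn:PQ}. If $M_r$ is neutral, the next line is the Frobenius pullback of the present one. If $M_r$ is active, the present line differs from $L$. Its pullback therefore differs from $P$, and the next line is $Q$.

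\emph{Step 3: rescaling.} Let $m=m_0+\dots+m_{f-1}$. By Step 2, the generic elementary divisors of $\Phi^{rf}M_0$ relative to $M_0$ are $\pi^{ra}$ and $\pi^{r(a+m)}$. Comparison with $\mb{D}(A)$ gives an integer $b$ such that
\[
\pi^{b+ref}M_0\subset\Phi^{rf}M_0\subset\pi^{-b}M_0\quad\text{for all }r.
\]
Hence $0\leq a\leq ef-m$. By Step 1 we can write $a=\sum_{i=0}^{f-1}a_i$ with $0\leq a_i\leq e-m_i$. Put $M_i'=\pi^{-(a_0+\dots+a_{i-1})}M_i$. Then $M'_f=M'_0$ and
\[
\pi^{a_i+m_i}M'_{i+1}\subset\Phi M_i'\subset\pi^{a_i}M'_{i+1}.
\]
So $M=\bigoplus_{i<f}M_i'$ is a Dieudonn\'e lattice. Each $M'_{i+1}/\pi^{a_i}$ has degree zero, and Step 1 gives $\deg(M/\Phi M)\leq pm\chi/2\leq pef\chi/2$.
\end{proof}

\subsection{Maps to the Siegel moduli space}\label{sec:siegel}
By Zarhin's trick, $B'=(B\times B^\vee)^4$ has a principal polarization, and $\deg\omega_{B'}=8\deg\omega_B$. Let $Y\to X$ be the torsor of bases of $B'[\ell^2]$. It maps equivariantly to the fine moduli scheme $\mathscr{A}/\mb{Z}[1/\ell]$ of principally polarized abelian varieties with such a basis. A power of the Hodge line bundle is ample on the minimal compactification $\mathscr{A}^*$, and pulls back to the same power of $\det\omega_{B'}$ on $\bar Y$ \cite[Chapter V, \S2]{fc}. In particular, if $\deg\omega_B=0$ then $B$ has finite monodromy.

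\section{Isomonodromic deformation}

\begin{prop}\label{prop:moduli}
Let $S$ be a smooth connected variety over $k$, and let $\mc{X}\to S$ be a family of curves of type $(g,n)$ with generically injective Kodaira--Spencer map. Let $\mc{B}/\mc{X}$ be an abelian scheme which is semi-abelian across the punctures. Suppose that $\mc{B}_s/\mc{X}_s$ is of $\GL_2$-type for every $s\in S(k)$, and that the monodromy on the geometric generic fiber is infinite. Then $\dim S\leq\chi-2$.
\end{prop}

The endomorphisms of $\mc{B}_s$ need not extend over $S$, so we begin by producing rank two summands at the generic point.

\begin{proof}
After shrinking $S$, choose a smooth affine formal lift $\operatorname{Spf}R$ with a Frobenius lift $\varphi$, and lift the pointed curves to $\mf{X}/R$. Let $\mc{V}$ be the value of $\mb{D}(\mc{B})[1/p]$ on $\mf{X}$. It has an integrable logarithmic connection $\nabla$ relative to $W$. Let $\kappa$ be a separable closure of $k(S)$, and let $R'$ be the completed strict henselization of $R$ at $(p)$, whose residue field is $\kappa$.

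\emph{Step 1: a decomposition into rank two pieces.} The relative logarithmic de Rham cohomology groups of $\mc{E}nd(\mc{V})$ are finite $R[1/p]$-modules with a connection. They are therefore projective, and commute with base change. Let $\mc{C}$ be the one in degree zero, the algebra of relatively horizontal endomorphisms. Conjugation by $\mathsf{F}$ gives a horizontal injection $\varphi^*\mc{C}\to\mc{C}$. Its cokernel has a connection and rank zero, so it vanishes. Thus $\mc{C}$ is an algebra in convergent $\mathsf{F}$-isocrystals on $S$.

After shrinking $S$ again, $\mc{C}$ has an increasing slope filtration \cite{katz,ked}. The step $\mc{C}_{\leq0}$ is a subalgebra, and $\mc{C}_{<0}$ is a nilpotent ideal in it. The quotient $\mc{C}_0$ is unit-root, so it corresponds to a $\mb{Q}_p$-local system of algebras \cite[\S3]{ked}, which becomes constant over $R'$. The trace of endomorphisms of $\mc{V}$ kills $\mc{C}_{<0}$, and defines a map from this local system to $\mb{Q}_p$.

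The stalk at $s\in S(k)$ is $\mc{C}_s^{\varphi=1}$. It contains $E\otimes\mb{Q}_p$, where $E$ is a product of number fields over which $\mc{V}_s$ has rank two. Choose the ring of integers $\mc{O}$ of a totally ramified extension of $\mb{Q}_p$, of degree $e$ say, such that $(W\otimes\mc{O})[1/p]$ splits $E$. Then $\Lambda=R'\otimes_{\mb{Z}_p}\mc{O}$ is a complete discrete valuation ring with residue field $\kappa$ and a uniformizer $\pi\in\mc{O}$. The algebra $\mc{C}_0\otimes_R\Lambda$ contains orthogonal idempotents of trace two with sum one. Lifting them through the nilpotent ideal gives
\[
\mc{V}\otimes_R\Lambda=\bigoplus_j\mc{E}_j,
\]
where each $\mc{E}_j$ has rank two and is stable under the connection relative to $\Lambda$.

\emph{Step 2: some rank two summand has an active lattice.} Extend $\varphi$ to $\Lambda$, acting trivially on $\mc{O}$. Then $\Phi$ takes rank two summands of the relative connection to rank two summands. The implication \eqref{eqn:cartier} still holds, as semistability of bundles is insensitive to extension of the ground field.

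Suppose that no such summand has an active lattice, and choose semistable lattices $M_j\subset\mc{E}_j$. Then all $\Phi^rM_j$ are neutral. Extend scalars along the $\varphi$-equivariant map $R'\to W(\bar\kappa)$, and apply Lemmas~\ref{lem:neutral} and~\ref{lem:isogeny} to $\bigoplus M_j$. We find that $\mc{B}_{\bar\kappa}^{\,e}$ is isogenous to an abelian scheme whose Hodge bundle has degree zero. By \S\ref{sec:siegel} its monodromy is finite, contrary to hypothesis.

So we have a rank two summand $\mc{E}$, with projector $\mathrm{pr}$, and an active lattice $M\subset\mc{E}$. Let $L\subset\bar M$ have degree $c\geq1$, and let $\theta$ be as in \eqref{eqn:theta}. Any horizontal endomorphism $u$ of $\bar M$ is a scalar. Indeed $u$ preserves $L$ and acts on it by some $\lambda\in\kappa$. The kernel of $u-\lambda$ is a horizontal subbundle containing $L$, so it is all of $\bar M$.

\emph{Step 3: the Kodaira--Spencer classes.} Let $\partial$ be a vector field on $R$, extended $\mc{O}$-linearly to $\Lambda$. On an affine cover $\{U_\alpha\}$ of the formal curve, lift it to vector fields $\partial_\alpha$ tangent to the punctures. The reductions of $\xi_{\alpha\beta}=\partial_\alpha-\partial_\beta$ represent the Kodaira--Spencer class of $\partial$. The operators $D_\alpha=\mathrm{pr}\circ\nabla_{\partial_\alpha}$ on $\mc{E}$ satisfy the Leibniz rule for $\partial_\alpha$, and
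\[
D_\alpha-D_\beta=\nabla_{\xi_{\alpha\beta}},\qquad[D_\alpha,\nabla_v]=\nabla_{[\partial_\alpha,v]}
\]
for relative logarithmic vector fields $v$. These properties survive if we subtract one element of $\Lambda[1/p]$ from all the $D_\alpha$.

Let $b\geq0$ be least such that all $\pi^bD_\alpha$ preserve $M$. If $b>0$, their reductions are linear and horizontal, and they glue. So they are given by a scalar, and subtracting $\pi^{-b}$ times a lift of it lowers $b$. We may therefore assume $b=0$.

The reductions of the $D_\alpha$ now give linear maps $s_\alpha\colon L\to\bar M/L$ with $s_\alpha-s_\beta=\theta(\xi_{\alpha\beta})$. Hence the Kodaira--Spencer map lands in the kernel of
\[
\theta\colon H^1(\bar X_\kappa,T(-Z))\to H^1(\bar X_\kappa,\mc{H}om(L,\bar M/L)).
\]
This map is surjective, because the cokernel of $\theta$ is torsion. The two line bundles have negative degrees $-\chi$ and $-2c$. By Riemann--Roch the kernel has dimension $\chi-2c\leq\chi-2$.
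\end{proof}

\section{Residual representations}

In this section $X_0/\mb{F}_q$ has type $(g,n)$ with $d=6g-6+2n>0$, and $X$ is its base change to $\Fpbar$. Implied constants depend only on $(g,n)$.

\begin{lem}\label{lem:few}
Let $Q$ be a power of an odd prime different from $p$. Consider representations $\pi_1(X_0)\to\GL_2(\mb{F}_Q)$ with determinant $\mb{F}_Q(-1)$, unipotent local monodromy, and only scalar endomorphisms. There are $O(Q^d)$ of them up to isomorphism.
\end{lem}

\begin{proof}
Let $G=\SL_2(\mb{F}_Q)$. The restriction to $\pi_1(X)$ is tame. By Grothendieck's specialization theorem it is determined by a tuple in $G$ with $\prod_{i\leq g}[a_i,b_i]\prod_{j\leq n}u_j=1$ and all $u_j$ unipotent. Suppose exactly $s$ of the $u_j$ are non-trivial, and fix their conjugacy classes $K_j$. By Frobenius's formula the number of tuples is
\[
|G|^{2g-1}\prod_j|K_j|\sum_\psi\frac{\prod_j\psi(K_j)}{\psi(1)^{2g-2+s}}.
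\]
There are $Q+3$ non-trivial irreducible characters $\psi$, of degrees between $(Q-1)/2$ and $Q+1$. We have $|\psi(K_j)|\leq1$ for all but four of them, and $|\psi(K_j)|\leq\sqrt Q$ for those four. So the count is
\[
\ll Q^{6g-3+2n}+Q^{4g+n}+Q^{4g-1+3n/2}\ll Q^{d+3},
\]
since $d>0$ implies $2g+n\geq3$ and $4g+n\geq4$.

A tuple has at most as many extensions to $\pi_1(X_0)$ with the given determinant as there are $h\in G$ centralizing it. We count such pairs by fixing $h$. Central $h$ contribute $O(Q^{d+3})$. Regular semisimple $h$ force all $u_j=1$, and contribute $O(Q^{3+2g})$. The remaining $O(Q^2)$ elements contribute $O(Q^{2+2g+\max(n-1,0)})$. All three are $O(Q^{d+3})$. Finally, each isomorphism class in the statement contains $|\PGL_2(\mb{F}_Q)|$ homomorphisms.
\end{proof}

\subsection{Good primes}\label{sec:good}
Let $\mb{L}\in\mathscr{L}(X_0)$ have trace field $F$ of degree at most $D$. For $x\in X_0(\mb{F}_{q^j})$ write $a_x$ for the trace of the $q^j$-Frobenius at $x$. If $\mb{L}'\in\mathscr{L}(X_0)$ is either equal to $\mb{L}$ or not geometrically isomorphic to it, the trace formula and Deligne's bounds \cite{del80} give
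\begin{equation}\label{eqn:orth}
\sum_{x\in X_0(\mb{F}_{q^j})}a_xa'_x=\delta_{\mb{L},\mb{L}'}\,q^{2j}+O(q^{3j/2})
\end{equation}
in every complex embedding. Hence there are $m=O(1)$ and a point of $X_0(\mb{F}_{q^m})$ whose trace $a$ satisfies $a^2\neq4q^m$. Let $\alpha,\beta$ be the Frobenius eigenvalues there, so that $\alpha\beta=q^m$. Put $E=F(\alpha)$, a quadratic extension of $F$.

The sheaf $\mathrm{Sym}^2\mb{L}$ is tame and has no geometric invariants or coinvariants. So its $L$-function on $X_0$ is a polynomial $\prod_{i=1}^{3\chi}(1-\gamma_iT)\in\mc{O}_F[T]$, and all conjugates of the $\gamma_i$ have absolute value at most $q^{3/2}$. Set
\[
\Delta=2p\,(q^m-1)(a^2-4q^m)\big((q^m+1)^2-a^2\big)\prod_i(q^2-\gamma_i)\in\mc{O}_F.
\]
No factor vanishes, and
\begin{equation}\label{eqn:norm}
\log|N_{E/\mb{Q}}\Delta|\ll D\log q.
\end{equation}
We call a prime $\lambda$ of $E$ \emph{good} if it does not divide $\Delta$.

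\begin{prop}\label{prop:rigid}
Let $\lambda$ be good. The $\lambda$-adic companion of $\mb{L}$ has a model $\rho_\lambda\colon\pi_1(X_0)\to\GL_2(\mc{O}_{E_\lambda})$ whose reduction $\bar\rho_\lambda$ has only scalar endomorphisms. Any lift of $\bar\rho_\lambda$ with the same determinant, over the integers of a finite extension of $E_\lambda$, is conjugate to $\rho_\lambda$.
\end{prop}

\begin{proof}
The companion $V$ has traces in $E_\lambda$, and its image contains an element with distinct eigenvalues $\alpha,\beta\in E_\lambda$. So it is defined over $E_\lambda$. Take the lattice generated under $\pi_1(X_0)$ by an $\alpha$-eigenvector. Its reduction is generated by an eigenvector for a simple eigenvalue, as $\alpha\not\equiv\beta$ modulo $\lambda$. Hence it has only scalar endomorphisms.

Let $U=\ad^0\bar\rho_\lambda$ be the space of trace zero endomorphisms, and put $P_i(T)=\det(1-T\Fr\mid H^i(X,U))$. Since $\lambda\nmid2$, we have $H^0(X_0,U)=0$, that is, $P_0(1)\neq0$. The group $H^2(X,U)$ is a quotient of $U(-1)$. So the eigenvalues of $\Fr^m$ on it are among $q^m,\alpha^2,\beta^2$. None of these is $1$ modulo $\lambda$, because $(1-\alpha^2)(1-\beta^2)=(q^m+1)^2-a^2$. Thus $P_2(1)\neq0$.

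In characteristic zero, $\ad^0V$ has cohomology on $X$ in degree one only. By Poincar\'e duality the eigenvalues there are the $q^2/\gamma_i$, and they are $\lambda$-adic units. The cohomology of a lattice in $\ad^0V$ is a perfect complex, so
\[
\frac{P_1(T)}{P_0(T)P_2(T)}\equiv\prod_i(1-q^2T/\gamma_i)\pmod\lambda.
\]
Therefore $P_1(1)\neq0$, and the Hochschild--Serre sequence gives $H^1(\pi_1(X_0),U)=0$.

Now let $\varpi$ be a uniformizer of the finite extension. Two lifts with equal determinants which agree modulo $\varpi^j$ differ modulo $\varpi^{j+1}$ by a cocycle with values in a scalar extension of $U$. This is a coboundary, so they agree modulo $\varpi^{j+1}$ after conjugating by a matrix congruent to $1$ modulo $\varpi^j$. We conclude by passing to the limit.
\end{proof}

\begin{lem}\label{lem:disc}
The discriminant of $E$ satisfies $\log|\mathrm{disc}\,E|\ll D\log(qD)$.
\end{lem}

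\begin{proof}
Let $r\geq1$ be least with $q^r\geq C_1D^2$, for a large constant $C_1$. We claim that the $a_x$ with $x\in X_0(\mb{F}_{q^j})$, $j\in\{r,r+1\}$, span $F$ over $\mb{Q}$.

Suppose $\sum_\tau c_\tau\tau(a_x)=0$ for all these $x$, where $\tau$ runs over the complex embeddings of $F$. The corresponding companions $\mb{L}^\tau$ are pairwise distinct. They have the same determinant, so two of them are geometrically isomorphic only if they differ by the twist $(-1)^{\deg}$. Choose one companion in each geometric class. For each $j$, the Gram matrix of their trace functions is diagonally dominant by \eqref{eqn:orth}, so these functions are linearly independent. Thus $c_\tau=0$ for a class with one member, and $c_\tau+(-1)^jc_{\tau'}=0$ for a class with two. Using both values of $j$, all $c_\tau$ vanish. This proves the claim.

So $F$ has a $\mb{Q}$-basis of algebraic integers all of whose conjugates are $O(qD)$. Together with their multiples by $\alpha$ they form a basis of $E$, and Hadamard's inequality gives the bound.
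\end{proof}

\section{Proofs of main results}

\begin{lem}\label{lem:gl2}
Let $X/\Fpbar$ be a curve and $f\colon A\to X$ an abelian scheme with simple generic fiber. Suppose $H=R^1f_*\Ql$ has an irreducible rank two summand $\mb{L}$ with unipotent local monodromy. Then $A$ is semistable and of $\GL_2$-type, and all irreducible summands of $H$ have rank two.
\end{lem}

\begin{proof}
Descend $A$ and all its endomorphisms to $\mb{F}_q$. By the theorem of Zarhin and Mori \cite{zar}, $H$ is semisimple with commutant $\End(A)\otimes\Ql$, over $\mb{F}_q$ and over every finite extension. Let $E$ be a maximal subfield of the division algebra $\End(A)\otimes\mb{Q}$. The eigenspaces of $E$ on $H$ are then irreducible over every finite extension, hence geometrically irreducible. They all have rank $2\dim A/[E:\mb{Q}]$, and one of them is isomorphic to $\mb{L}$. So $[E:\mb{Q}]=\dim A$.

Let $I$ be the inertia group at a puncture. If it acts on $H$ through a finite group, it acts trivially on $\mb{L}$. The invariants $H^I$ are dual to the Tate module of the special fiber of the N\'eron model, so they are free over $E\otimes\Ql$. Hence $H^I=H$.

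Otherwise the reduction of $A$ acquires a toric part over a finite extension. As $E$ acts on its rational character group, the reduction is totally toric. So $H$ is an extension of two free $E\otimes\Ql$-modules of rank one, on which $I$ acts by characters with values in $E^\times$. These are trivial in one embedding of $E$, hence trivial. In both cases $I$ acts unipotently, and $A$ is semistable by Grothendieck's criterion.
\end{proof}

\subsection{Specialization}\label{sec:special}
We use the following consequence of \cite[Expos\'e XIII]{sga}. Consider a family of curves of type $(g,n)$ over a connected regular $\mb{Z}[1/\ell]$-scheme, and a lisse $\ell$-adic sheaf on it whose local monodromy groups at the punctures are pro-$\ell$. Then the monodromy group on a geometric fiber, with its local monodromy subgroups, is independent of the fiber up to conjugation.

\begin{prop}\label{prop:family}
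Given $g,n,N$, there are a regular scheme $T$ of finite type over $\mb{Z}[1/\ell]$, a family $\mc{X}/T$ of curves of type $(g,n)$, and an abelian scheme $\mc{B}/\mc{X}$ with first cohomology $H$, such that:
\begin{enumerate}
\item every $N$-abelian pair $(X,\mb{L})$, in every characteristic, consists of a geometric fiber $\mc{X}_t$ and a summand of $H_t$;
\item every $H_t$ has infinite monodromy and unipotent local monodromy, and is a sum of irreducible local systems of rank two;
\item each component of $T$ lies over a single prime or is smooth over $\mb{Z}$.
\end{enumerate}
\end{prop}

\begin{proof}
An $N$-abelian $\mb{L}$ occurs in an abelian scheme of dimension at most $N$ with simple generic fiber. By Lemma~\ref{lem:gl2} and Proposition~\ref{prop:degree}, it occurs in such a $B$ which is semistable with $\deg\omega_B\leq N\chi/2$. Form $B'$ and $Y\to X$ as in \S\ref{sec:siegel}.

The cover has bounded degree and its inertia groups are $\ell$-groups, so the components of $\bar Y$ have bounded genus. The map $\bar Y\to\mathscr{A}^*$ has bounded degree. None of these bounds depends on $p$. By the theory of Hilbert schemes, there is a $\mb{Z}[1/\ell]$-scheme $T$ of finite type carrying a family which contains all such data: the curve $X$, the cover $\bar Y\to\bar X$ with its group action, and the equivariant map $\bar Y\to\mathscr{A}^*$ taking $Y$ into $\mathscr{A}$. By equivariance, the universal abelian scheme descends to $\mc{B}/\mc{X}$. Its local monodromy groups are pro-$\ell$.

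Stratify $T$ into connected regular pieces as in (3), and keep those containing a point that arises from some $B'$. Property (2) holds at such a point by Lemma~\ref{lem:gl2}, and so it holds everywhere by \S\ref{sec:special}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
Let $T$ be as in Proposition~\ref{prop:family}. For large $p$ it is smooth over $\mb{Z}_p$, so its $\Fpbar$-points lift to the Witt vectors. This proves (3).

For (2), fix $X$. The pairs consisting of a point $t$ and an isomorphism $\mc{X}_t\simeq X$ form a scheme of finite type, which we divide into finitely many smooth connected strata $T'$. Apply \S\ref{sec:special} to $\mb{L}^\vee\otimes H$ on $X\times T'$. If $\mb{L}$ is a summand of $H_t$ at one point of $T'$, then it is so at every point. Hence each stratum contributes finitely many $\mb{L}$.

For (1), let $S$ be a smooth connected locally closed subvariety of an \'etale chart of $\mc{M}_{g,n}$ over $\Fpbar$, contained in the image of $T$. As this image is constructible, it suffices to show $\dim S\leq\chi-2$. Let $\kappa$ be a separable closure of the function field of $S$. There is a finite purely inseparable extension $\kappa'/\kappa$ and a point of $T(\kappa')$ giving an abelian scheme on the generic curve $X_{\kappa'}$.

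A large power of the absolute Frobenius of $X_{\kappa'}$ factors as $X_{\kappa'}\to X_\kappa\to X_{\kappa'}$. Pull back along the second map, which is a universal homeomorphism. We obtain an abelian scheme on $X_\kappa$ with the same monodromy, and in particular a semistable one. Spread it out over a variety \'etale over $S$; the Kodaira--Spencer map of the curves remains injective. By \S\ref{sec:special} and Lemma~\ref{lem:gl2}, all closed fibers are of $\GL_2$-type. Proposition~\ref{prop:moduli} gives $\dim S\leq\chi-2$.

It remains to see that the bound is attained. Adding a puncture with trivial monodromy raises both $\chi$ and the dimension by one. So we need only treat the types $(0,4)$, $(1,2)$ and $(g,0)$ with $g\geq2$. For the first two, reduce modulo $p$ the universal elliptic curves for $\Gamma_1(5)$ and for the subgroup of $\Gamma_0(11)$ whose diagonal entries are squares modulo $11$.

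For $(2,0)$, take the Shimura curve $X_2\colon y^2=u(x)$ of discriminant $26$, where $\deg u=6$, with a family of abelian surfaces with quaternionic multiplication. Its rank two local system $\mb{L}$ is invariant under the hyperelliptic involution, because $\SL_2$-lifts of the uniformizing representation correspond to theta characteristics. Reduce modulo a large $p$.

For $g>2$, let $X$ be the curve $y^2=u(x)v(x)$, with $v$ general of degree $2g-4$. These curves have $2g-4$ moduli. The normalization of $X\times_{\mb{P}^1}X_2$ is an \'etale double cover of $X$. The pullback of $\mb{L}$ to it is irreducible and invariant under the deck involution. It therefore descends to $X$, where it occurs in the Weil restriction of the family of abelian surfaces. So it is $4$-abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Here $\chi=2$. By Theorem~\ref{thm:locus}(1) and (2), each prime contributes finitely many triples. For $p\geq p_0$ the pair lifts. By \S\ref{sec:special} we get an abelian scheme over a complex curve, and a rank two summand $\rho$ of its cohomology corresponding to $\mb{L}$. It is irreducible, with infinite image and unipotent local monodromy.

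We now argue as in \cite[\S2]{lam}. The traces of $\rho$ are algebraic integers, and every Galois conjugate of $\rho$ underlies a polarizable variation of Hodge structure. Since the image is infinite, some conjugate is not unitary. For any such conjugate the Hodge line bundle has positive degree, and the Higgs field is non-zero. As $\chi=2$, the degree is one and the Higgs field is an isomorphism. The conjugate is then projectively the uniformizing representation \cite{vz}.

So the squared traces of the uniformizing group are algebraic integers generating a number field, and every non-identity embedding of this field sends them into $[0,4]$. By Takeuchi's criterion \cite{tak75} the group is arithmetic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beauville}]
By Theorem~\ref{thm:drinfeld}, $\mb{L}$ is $D$-abelian. So we may assume that $p$ is large, and take $\rho$ as in the previous proof. Its image contains a non-trivial unipotent element. Hence no conjugate is unitary, and all are projectively uniformizing. The fundamental group is generated by loops around the punctures, which act unipotently, so all the conjugates are isomorphic.

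Thus $\rho$ has traces in $\mb{Z}$. Because of the unipotent element, it is conjugate into $\SL_2(\mb{Z})$. It therefore comes from a semistable elliptic surface with four singular fibers, which is on Beauville's list \cite{bea}. These surfaces have good reduction for large $p$, and we conclude by specialization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Say that two members of $\mathscr{L}(X_0)$ lie in the same orbit if an isomorphism of their trace fields matches all their Frobenius traces. The orbits in question have at most $D$ members. Choose one member of each, with $E$ and $\Delta$ as in \S\ref{sec:good}.

For a good prime $\lambda$ above $\ell'$, choose an embedding $E_\lambda\to\overline{\mb{Q}}_{\ell'}$. Then $\bar\rho_\lambda$ is one of the representations counted in Lemma~\ref{lem:few}, with $Q$ the norm of $\lambda$. By Proposition~\ref{prop:rigid}, $\bar\rho_\lambda$ determines all the Frobenius traces as elements of $\overline{\mb{Q}}_{\ell'}$. So it determines the orbit, and also the prime of $F$ below $\lambda$.

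For (1), take $x=C_2D\log q$ with $C_2$ large. By \eqref{eqn:norm} and Chebyshev's estimate, some prime $\ell'\leq x$ does not divide $N_{E/\mb{Q}}\Delta$. Any $\lambda$ above it is good, and has residue degree at most $2D$. Hence
\[
\nu(D)\ll D\sum_{\ell'\leq x}\ \sum_{j\leq2D}(\ell')^{jd}\ll x^{2dD+2}.
\]
Since $dD\geq2$, this proves (1).

For (2), GRH implies that the number of primes of $E$ of norm at most $x$ is
\[
\mathrm{Li}(x)+O\big(\sqrt x\,(\log|\mathrm{disc}\,E|+[E:\mb{Q}]\log x)\big),
\]
with an absolute implied constant \cite[Th\'eor\`eme 4]{serre}. Take $x=C_\epsilon(D\log q)^{2+\epsilon/d}$ with $C_\epsilon$ large. By Lemma~\ref{lem:disc} there are at least $x/(2\log x)$ such primes. At most $2D\sqrt x$ have residue degree greater than one, and $O(D\log q)$ are not good. So at least $x/(4\log x)$ are good and of degree one.

At most two of them lie above each prime of $F$. Each orbit therefore gives at least $x/(8\log x)$ distinct representations over prime fields $\mb{F}_{\ell'}$ with $\ell'\leq x$, and different orbits give disjoint sets. By Lemma~\ref{lem:few} there are $O(x^{d+1}/\log x)$ such representations in all. Hence there are $O(x^d)$ orbits, and $\nu(D)\ll Dx^d$.
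\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:most}]
Here $d=2$, and $|\mathscr{L}(X_0)|\gg q$ by the count of Deligne and Flicker \cite[\S7]{df}. For $D\leq\log q/(13\log\log q)$, Theorem~\ref{thm:count}(1) gives $\nu(D)\leq q^{12/13+o(1)}$. For $D\leq q^{1/5-\epsilon}$, Theorem~\ref{thm:count}(2) gives $\nu(D)\ll D^{5+\epsilon}(\log q)^{4+\epsilon}=o(q)$.
\end{proof}

\begin{thebibliography}{BPGR}

\bibitem[BST]{bst} B. Bakker, A. N. Shankar and J. Tsimerman, \emph{Finiteness of function field-valued points on exceptional Shimura varieties}, arXiv:2511.18206.

\bibitem[Bea]{bea} A. Beauville, \emph{Les familles stables de courbes elliptiques sur $\mb{P}^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982).

\bibitem[BPGR]{bpr} S. Bettin, C. Perret-Gentil and M. Radziwi\l\l, \emph{A note on the dimension of the largest simple Hecke submodule}, IMRN (2021).

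\bibitem[BV]{bv} E. Breuillard and P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. 223 (2019).

\bibitem[dJ]{dj} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).

\bibitem[De1]{del73} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349 (1973).

\bibitem[De2]{del80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[DF]{df} P. Deligne and Y. Flicker, \emph{Counting local systems with principal unipotent local monodromy}, Ann. of Math. 178 (2013).

\bibitem[FC]{fc} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Hid]{hida} H. Hida, \emph{Congruences of cusp forms and special values of their zeta functions}, Invent. Math. 63 (1981).

\bibitem[KT]{kt} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003).

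\bibitem[Kat]{katz} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem[Ked]{ked} K. Kedlaya, \emph{Notes on isocrystals}, J. Number Theory 237 (2022).

\bibitem[Kon]{kon} M. Kontsevich, \emph{Notes on motives in finite characteristic}, Progr. Math. 270 (2009).

\bibitem[KYZ]{kyz} R. Krishnamoorthy, J. Yang and K. Zuo, \emph{Constructing abelian varieties from rank 2 Galois representations}, Compos. Math. 160 (2024), arXiv:2208.01999.

\bibitem[Laf]{laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[Lam1]{lam} Y. H. J. Lam, \emph{Motivic local systems on curves and Maeda's conjecture}, arXiv:2211.06120.

\bibitem[Lam2]{lam2} Y. H. J. Lam, \emph{Boundedness of trace fields of rank two local systems}, arXiv:2210.13563.

\bibitem[LSZ]{lsz} G. Lan, M. Sheng and K. Zuo, \emph{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. 21 (2019).

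\bibitem[LL]{ll} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024).

\bibitem[Lan]{langton} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem[LS]{ls} M. Lipnowski and G. Schaeffer, \emph{Detecting large simple rational Hecke modules for $\Gamma_0(N)$ via congruences}, IMRN (2020).

\bibitem[MP]{mp} K. Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'ENS 52 (2019).

\bibitem[Ser]{serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem[SGA1]{sga} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224 (1971).

\bibitem[ST]{st} A. Snowden and J. Tsimerman, \emph{Constructing elliptic curves from Galois representations}, Compos. Math. 154 (2018).

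\bibitem[Ta1]{tak75} K. Takeuchi, \emph{A characterization of arithmetic Fuchsian groups}, J. Math. Soc. Japan 27 (1975).

\bibitem[Ta2]{tak83} K. Takeuchi, \emph{Arithmetic Fuchsian groups with signature $(1;e)$}, J. Math. Soc. Japan 35 (1983).

\bibitem[VZ]{vz} E. Viehweg and K. Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. 66 (2004).

\bibitem[Wei]{wei} P. Weinberger, \emph{Finding the number of factors of a polynomial}, J. Algorithms 5 (1984).

\bibitem[Zar]{zar} Yu. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. 12 (2014).

\end{thebibliography}

\end{document}
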